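# Detecting Redundant CSS Rules with Negation and Sibling Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CSS rule is redundant if its selector matches no node in any document that the application can produce. Hague, Lin and Ong modelled applications as tree rewrite systems. They showed that redundancy is EXP-complete when trees are unordered and both the rule guards and the selectors are positive. We remove the restrictions on trees and selectors at no cost in complexity. Redundancy remains EXP-complete on ordered trees, with sibling insertions and removals, for arbitrary Regular XPath selectors.

We also determine how far the rule guards can be extended. On unordered trees, allowing negation everywhere except over downward modalities makes the problem decidable and hyper-Ackermann-complete. On ordered trees, positive tests on the immediate sibling make it undecidable, and we identify exactly which operations are responsible.

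## 1 Introduction

Stylesheets accumulate rules that are never used. To delete one safely, we must know that its selector stays unmatched however the scripts of the page modify the document. Hague, Lin and Ong [8] abstract the scripts as guarded rewrite rules that add and remove nodes and classes. They prove that redundancy is undecidable in general. Their main theorem is that it is EXP-complete for unordered trees when all guards and selectors are positive, that is, free of negation.

**The role of positivity.** The algorithm of [8] first discards every rule that removes a class or a node, and then saturates the tree. This is correct for positive selectors. A selector such as `.open:not(.new)` or `:empty`, however, may become matched only through a removal. Such selectors are overapproximated in [8], as is sibling order, and a more precise treatment of negation is left for future work.

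**Contributions.** Our main result is an exact exponential-time algorithm for arbitrary selectors on ordered trees. Its key is a normal form for runs in which every rule guard changes its truth value only polynomially often at every node.

Two further theorems complete the following classification. Each column gives the available axes, and selectors may use negation freely.

| Rule guards | Vertical axes | Also earlier/later sibling | Also adjacent sibling |
|---|---|---|---|
| Positive | EXP-complete | EXP-complete | undecidable |
| No negated downward modality | $\mathbf F_{\omega^\omega}$-complete | undecidable | undecidable |
| Arbitrary | undecidable [8] | undecidable [8] | undecidable [8] |

The main theorem of [8] is the top left entry restricted to positive selectors. It supplies both EXP lower bounds.

**Connection with existing works.** Hague, Lin and Hong [7] reason about rich CSS selectors for stylesheet minification, without modelling scripts. Jacquemard and Rusinowitch [9] typecheck iterated updates of ordered trees. Their decidable systems trigger an update by local labels, whereas our guards navigate the whole tree.

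We adapt three ideas from elsewhere.

- Runs that first grow and then shrink were used for broadcast networks by Delzanno et al. [5].
- Locally consistent traces were used by Goles et al. [6] for networks whose nodes rarely change state.
- Duplicating children, and summarising them level by level until a well-quasi-order forces convergence, follows Muscholl, Seidl and Walukiewicz [10]. Their objective is the occurrence of an action. Ours constrains every node of the final tree, and our guards test distant nodes atomically.

**Organisation.** Section 2 gives an example. Section 3 defines the model and states the results. Section 4 proves the normal form, Section 5 gives the algorithm, and Section 6 concludes. The two further theorems are proved in the appendices.

**Notes on computational complexity.** The class $\mathbf F_{\omega^\omega}$ consists of the problems solvable in hyper-Ackermannian time [12]. Reachability in lossy channel systems is complete for it [3, 13].

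## 2 Negated selectors: a quick overview

Consider a root whose children are all labelled $\{\mathsf{tab},\mathsf{open},\mathsf{new}\}$, together with the rules
$$(\mathsf{tab},\ \mathtt{RemoveClass}\{\mathsf{open},\mathsf{new}\}),\qquad
(\mathsf{tab}\wedge\langle\uparrow\rangle\langle\downarrow\rangle\mathsf{open},\ \mathtt{AddClass}\{\mathsf{open}\}).$$
A tab may be reset at any time, and it may be reopened while some tab is open. We ask about the selector $\mathsf{open}\wedge\neg\mathsf{new}$.

With one tab the selector is redundant, since nothing is open after the reset. Replacing $\neg\mathsf{new}$ by $\top$ misses this. With two tabs it is matched by resetting and reopening one of them. Discarding the removal rule misses this.

The witnessing run adds a class *after* removing it. Removals therefore cannot simply be postponed to the end of a run.

## 3 The tree-rewriting model

### 3.1 The formal model

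Trees are finite, unranked and sibling-ordered. Each node is labelled by a subset of a finite set $\mathcal K$ of classes. *Guards* are given by
$$g::=\top\mid c\mid g\wedge g\mid g\vee g\mid\neg g\mid\langle a\rangle g ,$$
where $c\in\mathcal K$. The guard $\langle a\rangle g$ holds at a node if $g$ holds at some node reached from it along the axis $a$. There are three groups of axes:

- the *vertical* axes $\uparrow,\downarrow$ (parent, child) and their reflexive-transitive closures $\uparrow^*,\downarrow^*$;
- the *order* axes $\leftarrow^+,\rightarrow^+$ (some earlier sibling, some later sibling);
- the *adjacency* axes $\leftarrow,\rightarrow$ (previous sibling, next sibling).

A guard is *positive* if it contains no negation. It is *downward-positive* if every $\langle\downarrow\rangle$ and $\langle\downarrow^*\rangle$ lies under an even number of negations.

A *rewrite system* $\mathcal R$ is a finite set of rules $(g,\chi)$. A step chooses a rule and a node $v$ satisfying $g$, and performs $\chi$ at $v$. For $X\subseteq\mathcal K$, the operations are as follows.

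- $\mathtt{AddClass}(X)$ and $\mathtt{RemoveClass}(X)$ update the label of $v$.
- $\mathtt{RemoveNode}$ deletes $v$ and its descendants.
- The *insertions* $\mathtt{AddChild}(X)$, $\mathtt{AddFirstChild}(X)$, $\mathtt{AddLeftKin}(X)$ and $\mathtt{AddRightKin}(X)$ create a leaf labelled $X$. It becomes the last child, first child, previous sibling or next sibling of $v$, respectively.

The root cannot be removed or given a sibling.

With vertical axes only, order is invisible and a sibling insertion guarded by $g$ amounts to $(\langle\downarrow\rangle g,\mathtt{AddChild}(X))$. This case is exactly the unordered model of [8].

*Regular selectors* are the formulas of propositional dynamic logic on trees, or equivalently the node expressions of Regular XPath:
$$s::=\top\mid c\mid s\wedge s\mid s\vee s\mid\neg s\mid\langle\pi\rangle s,\qquad
\pi::={\uparrow}\mid{\downarrow}\mid{\leftarrow}\mid{\rightarrow}\mid s?\mid\pi;\pi\mid\pi\cup\pi\mid\pi^* .$$
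They include all guards. They also express the CSS combinators, `:not`, `:is`, `:has`, `:empty`, `:only-child`, and `:nth-child` with coefficients in unary.

The *redundancy problem* takes $\mathcal R$, an initial tree $T_0$ and a selector $s$. It asks whether $s$ fails at every node of every tree reachable from $T_0$. The *$k$-redundancy problem* considers only runs through trees of height at most $k$.

### 3.2 Summary of technical results

Call $\mathcal R$ *stable* if its guards are positive and at least one of the following holds:

- its guards use no adjacency axis;
- it uses none of $\mathtt{AddLeftKin}$, $\mathtt{AddRightKin}$, $\mathtt{RemoveNode}$.

Every positive system of [8] is stable.

**Theorem 1.** *The redundancy problem for stable systems and regular selectors is EXP-complete.*

The proof also extends the PSPACE bound of [8].

**Corollary 2.** *For positive systems with vertical axes, and selectors that are arbitrary guards with vertical axes, $k$-redundancy with $k$ in unary is PSPACE-complete.*

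The next two theorems concern negation and adjacency in the rules.

**Theorem 3.** *For downward-positive systems with vertical axes, and selectors that are arbitrary guards with vertical axes, redundancy is $\mathbf F_{\omega^\omega}$-complete. Hardness holds even if only classes are negated, the only axis is $\uparrow$, and the selector is a class. If the selector may also use $\rightarrow^+$, the problem is undecidable.*

**Theorem 4.** *Fix a set $\mathcal O$ of operations among the insertions and $\mathtt{RemoveNode}$. Consider positive systems that may use all axes, the two class operations, and the operations in $\mathcal O$.*

1. *If $\mathcal O$ contains a sibling insertion, or contains both $\mathtt{RemoveNode}$ and an insertion, redundancy is undecidable. This holds even for trees of height 1 and a selector that is a class.*
2. *Otherwise, redundancy of regular selectors is in EXP.*

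## 4 A normal form for runs

In Sections 4 and 5, $\mathcal R$ is stable and $n$ is the size of the input.

### 4.1 Notations for trees

We first give nodes permanent names. An *address* is a word in $\{\varepsilon\}\cup d\{l,r,d\}^*$. For $w\in\{l,r\}^*$, the *parent* of $udw$ is $u$. Siblings are ordered as in a binary search tree: $ulw<u<urw$ for all $w\in\{l,r\}^*$. A *skeleton* is a finite, nonempty, prefix-closed set of addresses.

Name the root of $T_0$ by $\varepsilon$, and the $i$th child of $u$ by $udr^{i-1}$. This gives a skeleton $H_0$. A node inserted at $v$ receives the shortest address in the following set that has never been used.

| $\mathtt{AddChild}$ | $\mathtt{AddFirstChild}$ | $\mathtt{AddRightKin}$ | $\mathtt{AddLeftKin}$ |
|---|---|---|---|
| $vdr^*$ | $vdl^*$ | $vrl^*$ | $vlr^*$ |

The used addresses remain prefix-closed, and the new address is correctly placed among all of them, including those of deleted nodes. Indeed, every sibling strictly between $v$ and $vrl^j$ extends $vrl^j$, and every sibling after $vdr^j$ extends $vdr^j$. These extensions are unused. The other two cases are symmetric.

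The *skeleton of a run* is the set $H$ of all addresses it uses. An *$H$-tree* is a tree whose nodes form a parent-closed subset of $H$, with the inherited structure. If $\mathcal R$ uses adjacency axes, we also require *convexity*: whenever two siblings are nodes, so are all siblings between them in $H$. Thus every axis used by $\mathcal R$ is, in an $H$-tree, the restriction of the same axis of $H$.

We identify a tree with the set of its nodes $v$ and its *class facts* $(v,c)$. All trees of a run, and all unions of them, are $H$-trees. Convexity holds when required because sibling lists then change only by growing at their ends.

**Lemma 5.** *Let $g$ be a positive guard over the axes used by $\mathcal R$, and suppose it holds at $v$ in an $H$-tree $T$. There is a set $F$ of at most $|g|$ class facts of $T$ such that $g$ holds at $v$ in every $H$-tree containing $F$ and all nodes of $T$. In particular, it holds at $v$ in every $H$-tree $T'\supseteq T$.*

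*Proof.* By induction on $g$. The guard $\top$ needs no fact and a class needs one. For a conjunction take the union. For a disjunction choose a true disjunct, and for a modality choose a witnessing node. ∎

### 4.2 Growing and then shrinking

A run is *normal* if it consists of additions (insertions and $\mathtt{AddClass}$ steps) followed by a sequence of *blocks*. A block is one of the following:

- a single $\mathtt{RemoveNode}$ step;
- a $\mathtt{RemoveClass}$ step at a node $v$, followed by $\mathtt{AddClass}$ steps at $v$, whose net effect is to shrink the label of $v$ strictly.

In a normal run, each node therefore undergoes at most $|\mathcal K|$ $\mathtt{RemoveClass}$ steps.

**Lemma 6.** *For every run $T_0\to\dots\to T_m$ there is a normal run with the same endpoints and skeleton.*

*Proof.* Put $G_i=T_0\cup\dots\cup T_i$ and $S_i=T_i\cup\dots\cup T_m$.

If $T_i\to T_{i+1}$ is a removal, then $G_{i+1}=G_i$. If it is an addition, Lemma 5 lets us perform it in $G_i\supseteq T_i$, and the result is $G_{i+1}$. An inserted node receives the same address, because the same addresses have been used before. So additions lead from $T_0$ to $G_m=S_0$.

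Since $S_m=T_m$, it remains to pass from $S_i$ to $S_{i+1}$ by a block whenever they differ. In that case $T_i\to T_{i+1}$ is a removal at some node $v$, and it is enabled in $S_i\supseteq T_i$.

Suppose it is $\mathtt{RemoveNode}$. No later tree contains $v$ or a descendant of $v$. Applying the step to $S_i$ therefore gives $S_{i+1}$.

Suppose it is $\mathtt{RemoveClass}(X)$. Applying it to $S_i$ gives
$$R=S_{i+1}\setminus(\{v\}\times X)\supseteq T_{i+1}.$$
Let $R_j=R\cup T_{i+1}\cup\dots\cup T_j$, so that $R_{i+1}=R$ and $R_m=S_{i+1}$. If $R_{j+1}\ne R_j$, then the step $T_j\to T_{j+1}$ adds a fact in $\{v\}\times X$. It is thus an $\mathtt{AddClass}$ step at $v$. It is enabled in $R_j\supseteq T_j$, where it produces $R_{j+1}$. These steps complete the block. ∎

**Lemma 7 (Few changes).** *Let $g$ be as in Lemma 5 and let $W\subseteq H$. Along a normal run, the property "some node of the current tree lies in $W$ and satisfies $g$" changes truth value at most $2|g||\mathcal K|+3$ times.*

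*Proof.* By Lemma 5, the property can become false only at the first step of a block. Let $S_0\supset S_1\supset\cdots$ now denote the trees at the block boundaries. We may assume that the property holds in one of them, and we let $S_j$ be the last such tree. Apply Lemma 5 to a witness in $S_j$, obtaining $F$.

Consider a block starting at $S_i$ with $i<j$. After its first step, the tree contains all of $S_{i+1}\supseteq S_j$, except that a $\mathtt{RemoveClass}$ at $v$ may have deleted class facts of $v$. So the property survives unless this step is a $\mathtt{RemoveClass}$ at one of the at most $|g|$ nodes mentioned in $F$. There are at most $|g||\mathcal K|$ such steps.

Including the block starting at $S_j$, the property becomes false at most $|g||\mathcal K|+1$ times. ∎

## 5 The algorithm

### 5.1 Preliminary and roadmap

We reduce non-redundancy, in polynomial time, to the following problem.

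**Proposition 8** (see [1, 4]). *Whether a regular selector holds at some node of some finite ordered tree is decidable in EXP.*

We view a skeleton as a graph in which $u$ is a *neighbour* of $ul$, $ur$ and $ud$. This graph is a tree of degree at most four. We call $u$ the *predecessor* of these three addresses.

The reduction has three steps. We first evaluate the guards by a circuit whose wires join only equal or neighbouring addresses. We then describe a run by one short trace for each neighbourhood. Finally, we write a selector whose models are the consistent families of such traces.

### 5.2 Guards → circuits

Fix a skeleton $H\supseteq H_0$. We describe walks in $H$ by words.

- A letter $x\in\{l,r,d\}$ leads from $u$ to $ux$.
- The letter $\bar x$ leads from $ux$ to $u$.
- The test $?_x$ stays at $u$, and is allowed only if $ux\notin H$.

The axes of $H$ are then given by regular languages:
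$$\begin{aligned}
L_\downarrow&=d(l+r)^*, & L_{\downarrow^*}&=\varepsilon+d(l+r+d)^*,\\
L_\uparrow&=(\bar l+\bar r)^*\bar d, & L_{\uparrow^*}&=\varepsilon+(\bar l+\bar r+\bar d)^*\bar d,\\
L_\rightarrow&=r\,l^*\,?_l+{?_r}\,\bar r^*\bar l, & L_{\rightarrow^+}&=r(l+r)^*+(\bar l+\bar r)^*\,\bar l\,(\varepsilon+r(l+r)^*).
\end{aligned}$$
Exchanging $l$ and $r$ gives the leftward axes. For each insertion $\chi$ we also use the language $B_\chi$ that leads from the new node back to $v$. In the order of the table in Section 4.1, these languages are $\bar r^*\bar d$, $\bar l^*\bar d$, $\bar l^*\bar r$ and $\bar r^*\bar l$.

Let $\mathcal L$ be the set of nonempty left quotients of all these languages. It is a fixed finite set.

An *input* gives each $u\in H$ a label $X_u$ and a status, which is *new*, *on* or *off*. It *represents* the tree of those $u$ that are on and whose ancestors are all on. In the *initial input*, the addresses of $H_0$ are on and labelled as in $T_0$. All others are new and have empty labels.

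Let $g$ range over $\top$ and the subformulas of the rule guards, and let $L$ range over $\mathcal L$. At each $u$ we place gates $[g](u)$ and $[L,g](u)$. Conjunction and disjunction are evaluated as usual, and
$$\begin{aligned}
[\top](u)&=(u\text{ is on})\wedge\big(u=\varepsilon\ \vee\ [L_\uparrow,\top](u)\big),\\
[c](u)&=[\top](u)\wedge(c\in X_u),\\
[\langle a\rangle g](u)&=[\top](u)\wedge[L_a,g](u),\\
[L,g](u)&=\big(\varepsilon\in L\wedge[g](u)\big)\vee\bigvee_x\,[x^{-1}L,g](u\cdot x).
\end{aligned}$$
The last disjunction ranges over the letters $x$ with $x^{-1}L\neq\emptyset$ that lead from $u$ to an address $u\cdot x\in H$.

This circuit is acyclic. Apart from at most one test, every word in our languages consists of barred letters followed by unbarred ones. The last equation can therefore be followed only finitely often before reaching a gate $[g]$. That gate refers to smaller guards or to $\top$. Finally, $[\top](u)$ leads only to gates $[\top]$ at proper prefixes of $u$.

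Suppose the input represents an $H$-tree $T$. Induction over the circuit gives:

- $[g](u)$ is true iff $u$ is a node of $T$ satisfying $g$;
- $[L,g](u)$ is true iff some word of $L$ leads from $u$ to such a node.

Every gate thus expresses a property of the kind covered by Lemma 7.

A *move at $u$* uses a rule $(g,\chi)$ and changes only the input at $u$.

- If $\chi$ is a class operation, the move requires $[g](u)$ and updates $X_u$.
- If $\chi$ is $\mathtt{RemoveNode}$, the move requires $[g](u)$ and $u\ne\varepsilon$, and turns $u$ off.
- If $\chi$ inserts a node labelled $X$, the move requires that $u$ is new, that its predecessor is not new, and that $[B_\chi,g](u)$ holds. It turns $u$ on with label $X$.

An *execution* is a sequence of moves that starts from the initial input and leaves no address new.

**Lemma 9.** *The executions on $H$ represent exactly the runs from $T_0$ with skeleton $H$.*

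*Proof.* The addresses that are not new form a prefix-closed set, which plays the role of the used addresses. An insertion move therefore picks exactly the address prescribed in Section 4.1.

If adjacency axes are used, then every address outside $H_0$ is eventually turned on at an end of its sibling list, and none is turned off. Hence all represented trees are convex.

So in every case the represented trees are $H$-trees and the gates evaluate the guards correctly. Moves and rewrite steps then have the same conditions and the same effects. ∎

### 5.3 Executions → certificates

The *state* of $u$ consists of its input and a value for each of its gates. It has $O(n)$ bits.

A *trace* on a connected set $B\subseteq H$ is a finite sequence of assignments of states to $B$. Each step of the sequence carries an *origin* in $B$, whose state must change in that step.

The *view* of a trace on a connected set $B'\subseteq B$ is obtained as follows. Restrict the assignments to $B'$, delete the steps that change nothing in $B'$, and replace each remaining origin by the nearest element of $B'$. Taking a view of a view gives the same result as taking that view directly.

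Write $N[u]$ for $u$ together with its neighbours. A *certificate* consists of a trace $\tau_u$ on $N[u]$ for each $u\in H$, subject to four conditions.

1. For neighbours $u$ and $v$, the traces $\tau_u$ and $\tau_v$ have the same view on $\{u,v\}$.
2. Every assignment in $\tau_u$ satisfies the gate equations at $u$.
3. In $\tau_u$, the input at $u$ starts with its initial value and does not end as new.
4. A step of $\tau_u$ with origin $u$ changes the input at $u$ by a move at $u$. All other steps leave that input unchanged.

**Lemma 10.** *The final inputs of a certificate represent a reachable tree. Conversely, every reachable tree is so represented by a certificate whose traces have length $O(n^3)$.*

*Proof.* Given a certificate, we glue its traces into one trace on $H$ whose view on each $N[u]$ is $\tau_u$. Suppose this has been done on $B=\bigcup_{u\in C}N[u]$ for a connected set $C$. Let $v\notin C$ be a neighbour of $u\in C$. Then $B\cap N[v]=\{u,v\}$, and the traces on $B$ and on $N[v]$ have the same view there.

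Identify the corresponding steps of these two traces that change $u$ or $v$. For such a step, take the origin from the trace on $B$ if the origin in the common view is $u$, and from $\tau_v$ otherwise. Between consecutive identified steps, interleave the remaining steps in any way that respects both orders. These remaining steps affect the disjoint sets $B\setminus\{u,v\}$ and $N[v]\setminus\{u,v\}$, respectively.

The result has both given traces as views. For the origins, this holds because $v$ is the only element of $B$ on its side of the edge $\{u,v\}$, and $u$ is the only element of $N[v]$ on the other side.

Continuing in this way gives a trace on $H$. By condition 2 and acyclicity, all its gates have their correct values. By conditions 3 and 4 it is an execution, each step being a move at its origin. Lemma 9 gives the first claim.

Conversely, take a normal run to the given tree, by Lemma 6, and delete the steps that change nothing. Its execution is a trace on $H$, with each origin being the address of the move.

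In each step, the addresses whose state changes form a connected set containing the origin. Indeed, a changed gate has a changed argument at the same or a neighbouring address, and following such arguments must end at the changed input. So if a step changes anything in $N[u]$, it changes the element of $N[u]$ nearest to the origin. The views on the sets $N[u]$ are therefore traces, and they form a certificate.

Each address has $O(n)$ gates, and each gate changes $O(n^2)$ times by Lemma 7. Its status changes at most twice, and each bit of its label changes at most $2|\mathcal K|+1$ times. Since $|N[u]|\le5$, the traces have length $O(n^3)$. ∎

### 5.4 Certificates → satisfiability

*Proof of Theorem 1.* Hardness is proved in [8] for a special case. We prove the upper bound.

Encode $H$ as an ordered tree in which the children of $u$ are those of $ul,ur,ud$ that belong to $H$. Each child is marked by its last letter. A selector of constant size requires that every non-root node has exactly one letter, that siblings have distinct letters, and that the root has at most a $d$-child. All walks of Section 5.2 are then programs $\pi$ of constant size.

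Store a *record* at each $u$. It contains $\tau_u$, with the length bound of Lemma 10. It also contains the address $u$ if $u\in H_0$, and a blank otherwise. Records have polynomially many bits, and we use one class for each bit.

Conditions 1–4, the correctness of the address fields, and the presence of all addresses of $H_0$ can be checked locally. The check at $u$ is a polynomial-time predicate of the letters and records in $N[u]$. Compile it into a Boolean circuit and introduce one further class for each gate of that circuit. This gives a polynomial-size selector $\mathit{local}$, into which we also put the requirements on letters.

Let $\mathit{alive}$ be the class storing the final value of $[\top](u)$. Obtain $s'$ from the given selector $s$ by replacing each class by the corresponding bit of the final label, and each basic program as follows:
$${\uparrow}\mapsto L_\uparrow,\qquad {\downarrow}\mapsto L_\downarrow;\mathit{alive}?,\qquad
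{\rightarrow}\mapsto(L_\rightarrow;(\neg\mathit{alive})?)^*;L_\rightarrow;\mathit{alive}? .$$
The program $\leftarrow$ is treated symmetrically. At an alive address, $s'$ holds iff $s$ holds there in the final represented tree.

By Lemma 10, $s$ is not redundant iff
$$\neg\langle\uparrow\rangle\top\ \wedge\ \neg\langle\downarrow^*\rangle\neg\mathit{local}\ \wedge\ \langle\downarrow^*\rangle(\mathit{alive}\wedge s')$$
is satisfiable. This formula is computable in polynomial time, so Proposition 8 completes the proof. ∎

*Proof of Corollary 2.* Hardness is again from [8]. We may assume that $\mathtt{AddChild}$ is the only insertion, so addresses contain no $l$. A run respects the height bound iff every address in its skeleton has at most $k$ letters $d$. Lemmas 6, 9 and 10 preserve the skeleton.

Add to the records the final values of gates for the subformulas of $\langle\downarrow^*\rangle s$, using $[\neg g](u)=[\top](u)\wedge\neg[g](u)$. Require $[\langle\downarrow^*\rangle s](\varepsilon)$. All conditions are now local.

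Guess the certificate depth first. At $u$, guess the records of $ud$ and $ur$ if they exist, and check the conditions at $u$. Then recurse into $ud$, and afterwards continue at $ur$, reusing the space. This stores $O(k+1)$ records at a time, and Savitch's theorem gives PSPACE. ∎

## 6 Conclusion and Future Work

Negation and sibling order in selectors can be handled exactly within the exponential bound of [8]. Higher complexity arises only once the rules themselves test negation or adjacency.

We have not implemented the algorithm, and its records are much larger than the stack symbols used in [8]. A symbolic version that unfolds traces only when needed would be a natural next step.

## A Proof of the upper bound in Theorem 3

Here trees are unordered and $\mathtt{AddChild}$ is the only insertion.

### A.1 Simplifying the rewrite system

We make three reductions. Each has elementary cost and preserves downward-positivity.

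**Eliminating node removal.** Replace $(g,\mathtt{RemoveNode})$ by $(g\wedge\langle\uparrow\rangle\top,\mathtt{AddClass}\{\mathsf{dead}\})$. Put $\mathit{live}=\neg\langle\uparrow^*\rangle\mathsf{dead}$. In all guards and in the selector, replace each $\langle a\rangle g$ by $\langle a\rangle(\mathit{live}\wedge g)$, and conjoin $\mathit{live}$ to the whole formula.

**Collapsing the initial tree.** Represent $T_0$ by a single node with a permanent class $\mathsf{root}$. It has the class $c_x$ whenever the node $x$ of $T_0$ has class $c$. A created child of $x$ is attached to the root and given a permanent class $x$.

Translate each guard $g$ into guards $g^x$ and $g^\circ$. The guard $g^x$ is evaluated at the root and says that $g$ holds at $x$. The guard $g^\circ$ is evaluated at created nodes. Both translations commute with the Boolean connectives, and $c^x=c_x$, $c^\circ=c$. Writing $y\preceq x$ for "$y$ is $x$ or an ancestor of $x$ in $T_0$", put
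$$\begin{aligned}
(\langle\uparrow\rangle g)^x&=\bigvee_{y\text{ parent of }x}g^y, &
(\langle\downarrow\rangle g)^x&=\langle\downarrow\rangle(x\wedge g^\circ)\vee\bigvee_{y\text{ child of }x}g^y,\\
(\langle\uparrow^*\rangle g)^x&=\bigvee_{y\preceq x}g^y, &
(\langle\downarrow^*\rangle g)^x&=\bigvee_{y\succeq x}\big(g^y\vee\langle\downarrow\rangle(y\wedge\langle\downarrow^*\rangle g^\circ)\big).
\end{aligned}$$
The translation $\circ$ commutes with downward modalities, and
$$\begin{aligned}
(\langle\uparrow\rangle g)^\circ&=\langle\uparrow\rangle(\neg\mathsf{root}\wedge g^\circ)\vee\bigvee_x(x\wedge\langle\uparrow\rangle g^x),\\
(\langle\uparrow^*\rangle g)^\circ&=\langle\uparrow^*\rangle\Big((\neg\mathsf{root}\wedge g^\circ)\vee\bigvee_x\bigvee_{y\preceq x}(x\wedge\langle\uparrow\rangle g^y)\Big).
\end{aligned}$$
A rule $(g,\chi)$ becomes $(\neg\mathsf{root}\wedge g^\circ,\chi)$ together with the rules $(\mathsf{root}\wedge g^x,\chi_x)$. Here $\chi_x$ acts on the classes $c_x$, or creates a child with the additional class $x$. The question is now whether $s_0=(\langle\downarrow^*\rangle s)^\varepsilon$ can hold at the root.

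**Eliminating the selector.** Let $\Psi$ be the closure of $s_0$ under subformulas and the unfoldings $\langle a^*\rangle\psi\equiv\psi\vee\langle a\rangle\langle a^*\rangle\psi$. Add classes $\mathsf{stop}$ and $\mathsf{ok}$, and one class for each $\theta\subseteq\Psi$.

Conjoin $\neg\langle\uparrow^*\rangle\mathsf{stop}$ to every old guard, and let the root add $\mathsf{stop}$ at any time. After that, a node carrying no set $\theta$ may add one. A node carrying $\theta$ may add $\mathsf{ok}$ under the following conditions.

- The set $\theta$ agrees with the node's classes, the Boolean connectives and the unfoldings.
- If the node is the root, then $\theta$ contains $s_0$ and no formula $\langle\uparrow\rangle\psi$.
- Otherwise its parent carries a set $\theta'$ such that, for the formulas $\langle\uparrow\rangle\psi$ and $\langle\downarrow\rangle\psi$ in $\Psi$, we have $\langle\uparrow\rangle\psi\in\theta\Leftrightarrow\psi\in\theta'$ and $\psi\in\theta\Rightarrow\langle\downarrow\rangle\psi\in\theta'$.
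- For each $\langle\downarrow\rangle\psi\in\theta$, some child carries a set containing $\psi$.

These conditions are downward-positive. They hold at all nodes exactly when every $\theta$ is the set of true formulas and $s_0$ holds at the root.

It remains to decide whether a single node labelled $X_0$ can be rewritten, without $\mathtt{RemoveNode}$, to a *good* tree, meaning one in which every node has $\mathsf{ok}$.

### A.2 Summarising subtrees

Push negations inwards, using $\neg\langle\uparrow\rangle g\equiv\mathsf{root}\vee\langle\uparrow\rangle\neg g$ and the dual $[\uparrow^*]$ of $\langle\uparrow^*\rangle$. The dual has the unfolding
$$[\uparrow^*]g\equiv g\wedge(\mathsf{root}\vee\langle\uparrow\rangle[\uparrow^*]g).$$
No dual of a downward modality arises. Let $\Phi$ be the closure of the guards under subformulas and unfoldings.

For $I,J\subseteq\Phi$, let $\mathrm{ev}(I,X,J)$ be the set of formulas true at a node labelled $X$, when $\langle\uparrow\rangle\varphi$ is read as $\varphi\in I$ and $\langle\downarrow\rangle\varphi$ as $\varphi\in J$. This set is monotone in $I$ and $J$.

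The *valuation of a tree $t$ under $I$* is the solution of
$$V(v)=\mathrm{ev}\Big(V(\text{parent of }v),\ \text{label of }v,\ \bigcup_{w\text{ child of }v}V(w)\Big),$$
with $I$ in place of the parent's value at the top node. The solution is unique, by induction on formulas and, for starred formulas, along the tree. Let $\mathrm{out}(I,t)$ be its value at the top. An *$I$-step* is a rewrite step whose guard holds in this valuation.

**Lemma 11.** *Let $t$ have top label $X$ and immediate subtrees $t_i$. Suppose that $M\subseteq\mathrm{ev}(I,X,\bigcup_i\mathrm{out}(M,t_i))$. Then $M\subseteq\mathrm{out}(I,t)$, and every $M$-step of a subtree $t_i$ is an $I$-step of $t$.*

*Proof.* Assign $M$ to the top node, and give each $t_i$ its valuation under $M$. This assignment is a post-fixed point of the monotone equations for $t$ under $I$. By the Knaster–Tarski theorem, it lies below their unique solution. ∎

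A *request* is a word consisting of *plain letters* $I\subseteq\Phi$ and exactly one *marked letter* $(I,O,b)$, where $O\subseteq\Phi$ and $b\in\{0,1\}$.

A tree reads a plain letter $I$ by making any number of $I$-steps. It reads the marked letter by making $I$-steps $t_0\to\dots\to t_k$, with $k\ge0$, while keeping the *promise* $O\subseteq\mathrm{out}(I,t_j)$ for every $j$. The only exception is that $t_k$ is exempt when $b=1$ and $k>0$.

Let $P_h(X)$ be the set of requests that a single node labelled $X$ can read, ending in a good tree of height less than $h$. Then $\emptyset=P_0(X)\subseteq P_1(X)\subseteq\cdots$, and each set is closed under inserting plain letters. Our question is whether the one-letter request $(\emptyset,\emptyset,0)$ lies in some $P_h(X_0)$.

A *plan* for a request inserts a possibly empty block of *moments* after each letter. Number the moments $1,\dots,m$, and let $I_j$ be the set $I$ of the letter to which moment $j$ belongs. Moment $j$ consists of:

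- a label $X_j$ and a set $M_j\subseteq\Phi$;
- an optional rule $\alpha_j$;
- a set $D_j$ of pairs $(O,b)$.

The *actions* of the moment are $\alpha_j$, if present, and the pairs in $D_j$ with $b=1$. The plan is *$(h,X)$-valid* if the following hold.

1. $X_1=X$. If $\alpha_j$ is present, its guard lies in $M_j$ and it turns the label $X_j$ into $X_{j+1}$. Otherwise $X_{j+1}=X_j$. The resulting final label $X_{m+1}$ contains $\mathsf{ok}$.
2. $M_j\subseteq\mathrm{ev}(I_j,X_j,\bigcup_{(O,b)\in D_j}O)$, and each moment has at most one action.
3. The block of the marked letter $(I,O,b)$ is nonempty, and $O\subseteq M_j$ throughout it. If $b=0$, its last moment has no action.
4. For each $j$ and $(O,b)\in D_j$, there is $i<j$ such that $\alpha_i$ performs some $\mathtt{AddChild}(Y)$ and
$$M_{i+1}\cdots M_{j-1}\,(M_j,O,b)\,M_{j+1}\cdots M_m\in P_h(Y).$$

**Lemma 12.** *A request lies in $P_{h+1}(X)$ iff it has an $(h,X)$-valid plan.*

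*Proof.* Suppose a run reads the request. Create one moment for each step. Add an idle moment at the end of the marked block if $b=0$ or if that block would otherwise be empty.

Let $t$ be the tree at the start of moment $j$. Take $X_j$ to be its top label and $M_j=\mathrm{out}(I_j,t)$. Let $\alpha_j$ be the rule applied, if the step is at the top node. For each immediate subtree $t'$, put $(\mathrm{out}(M_j,t'),b')$ into $D_j$, where $b'=1$ iff the step occurs inside $t'$. Conditions 1–3 are immediate. Condition 4 is witnessed by the history of $t'$ since its creation.

Conversely, take a valid plan. For each $j$ and $(O,b)\in D_j$, fix an index $i$ and a run witnessing condition 4. We create a separate child at moment $i$ to follow this run, and call it a *helper for $j$*. We create no other children. At the start of moment $j$, the top label will be $X_j$, and every existing child will have read its letters of index less than $j$.

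At that point all helpers for $j$ satisfy their promises. As long as they do so and the top label is unchanged, condition 2 and Lemma 11 apply. They show that $M_j\subseteq\mathrm{out}(I_j,t)$ for the current tree $t$, and that the $M_j$-steps of the children are legal.

First, let every child read its letter of index $j$, except for a helper for $j$ with $b=1$. All promises for $j$ still hold afterwards. Then perform the action of the moment, if there is one.

- If it is a pair $(O,1)$, let that helper read its letter. Each of its steps starts with its promise intact.
- If it is a class operation, perform it once.
- If it is $\mathtt{AddChild}$, perform it once for each child to be created at moment $j$. Additional children preserve the hypothesis of Lemma 11.

The tree at the start of moment $j$, and every tree from which a step of that moment starts, satisfies $M_j\subseteq\mathrm{out}(I_j,t)$. So does the tree at the end of the moment, if there is no action. By condition 3, the whole tree keeps its own promise.

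At the end, the top node has $\mathsf{ok}$ and every helper is a good tree of height less than $h$. ∎

### A.3 The fixed point

Let $N$ bound the number of possible labels, letters and moments. It is elementary in the input size. Suppose the sets $P_h(Y)$ have nondeterministic finite automata of total size at most $z\geq N$.

Conditions 1–3 are checked by an automaton of size polynomial in $N$. For one flagged choice of $j$ and $(O,b)$, condition 4 is checked by an automaton of size polynomial in $z$ that guesses $i$. Complementing, projecting away the flag, and complementing again checks all choices. Erasing the moments then gives an automaton for $P_{h+1}(X)$, of size elementary in $z$.

By Lemma 12, the family $P_{h+1}$ depends only on the family $P_h$. We compute these families until two consecutive ones agree. That family is the limit, and it answers our question.

For each earlier $h$, choose a shortest word $w_h=X\rho$ with $\rho\in P_{h+1}(X)\setminus P_h(X)$, treating labels as separate letters. The bounds on the automata give $|w_h|<e^h(N')$, for a fixed elementary function $e$ and some $N'$ elementary in $N$.

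No $w_h$ is a scattered subword of a later $w_{h'}$. Such an embedding would have to match the labels and the marked letters. Closure under inserting plain letters would then put the request of $w_{h'}$ in $P_{h+1}(X)\subseteq P_{h'}(X)$, a contradiction.

We now apply the length function theorem for Higman's Lemma [13]. Over an alphabet of $p$ letters, it bounds the length of such a sequence by
$$f_{\omega^{\omega^{p-1}}}\big((p-1)N'\big),$$
where $f(x)=x\,e(x)$ and $f_\alpha$ denotes the Cichoń length hierarchy. Here $p$ and $N'$ are elementary in the input, and our running time is primitive recursive in this bound and the input size. The problem therefore lies in $\mathbf F_{\omega^\omega}$ [12, 13]. ∎

## B Proof of the lower bounds in Theorem 3

A *channel machine* is a finite automaton whose transitions write ($!a$) or read ($?a$) a letter. A path is *feasible* if there is an order-preserving injection that matches each read to an earlier write of the same letter. It is *perfect* if this injection is a bijection.

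Deciding whether there is a feasible path from $q_0$ to $q_f$ is control-state reachability for a lossy channel, which is $\mathbf F_{\omega^\omega}$-hard [3, 12]. For perfect paths, the question is undecidable [2].

**Nodes as finite automata.** Use one class for each node state $\kappa$ and one for each move $\tau$. Put $\mathit{in}(\kappa)=\kappa\wedge\bigwedge_\tau\neg\tau$. As in the undecidability proof of [8], a move $\tau$ from $\kappa$ to $\kappa'\ne\kappa$ with condition $g$ is implemented by
$$(\mathit{in}(\kappa)\wedge g,\ \mathtt{AddClass}\{\kappa',\tau\}),\qquad(\tau,\ \mathtt{RemoveClass}\{\kappa,\tau\}).$$
Conditions on the parent are disjunctions of guards $\langle\uparrow\rangle\mathit{in}(\kappa'')$, and similarly for children.

**Hardness.** A node state is either $\mathsf{done}_q$ or a tuple $(p,q,\beta,a,\gamma)$. In the tuple, $p$ is a start state, $q$ is the current state, $\beta$ is a bit, and $(a,\gamma)$ is a *display* consisting of a letter and a bit.

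The root starts in $(*,q_0,0,\bot,0)$. Any node may create a child in state $(p,p,0,\bot,0)$, for any control state $p$. The moves are as follows.

- For a transition $q\xrightarrow{!a'}q'$, go to $q'$. Either keep the display, which loses the letter, or change it to $(a',1-\gamma)$.
- For a transition $q\xrightarrow{?a'}q'$, go to $q'$ and flip $\beta$, provided the parent displays $(a',1-\beta)$.
- Go to $\mathsf{done}_q$, provided $p=*$ or the parent is in $\mathsf{done}_p$.

Suppose a node reaches $\mathsf{done}_{q_f}$. Concatenating the transitions made by its ancestors and itself gives a path from $q_0$ to $q_f$. The alternating bits ensure that the reads of each node observe distinct writes of its parent, in order. So the path is feasible.

Conversely, cut a feasible path greedily into maximal segments, none of which contains both a read and its matched write. The first segment has no reads. Each later segment begins with a read matched into the previous segment. By order preservation, all its reads are matched into that segment.

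Create a chain with one node for each segment, and display exactly the matched writes. Whenever a node displays a letter, pause it and run its child, recursively in the same way, up to and including the matching read. Complete the nodes from the top down. The last node reaches $\mathsf{done}_{q_f}$.

Thus the class $\mathsf{done}_{q_f}$ is non-redundant iff a feasible path exists.

**Undecidability with $\rightarrow^+$ in the selector.** Forbid losses. Allow a node to move only if its display is $(\bot,0)$ or the bit $\beta$ of some child equals its own bit $\gamma$. The rules remain downward-positive and use only vertical axes. Take the selector
$$\mathsf{done}_{q_f}\wedge\neg\langle\downarrow\rangle\top\wedge\neg\langle\uparrow^*\rangle\langle\downarrow^*\rangle\langle\rightarrow^+\rangle\top .$$

If it is matched, the final tree is a chain. Since no node is ever removed, the tree was always a chain. A node therefore cannot continue after a write until its only child has read the letter. The leaf has finished, so it wrote nothing. Hence the concatenated path is perfect.

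Conversely, for a perfect path, the schedule above satisfies the additional condition and matches the selector. ∎

## C Proof of Theorem 4

In case 2, either all the systems are stable or $\mathcal O=\{\mathtt{RemoveNode}\}$. Theorem 1 covers the first possibility. In the second, there are at most exponentially many reachable trees, each of polynomial size, and we check the selector on all of them.

For case 1, we start from deterministic machines with a nonempty queue. In state $q$, with first letter $a$ and $\delta(q,a)=(q',w)$, such a machine removes $a$, appends $w$ and enters $q'$. Here $|w|\in\{1,2\}$. These are clockwise Turing machines, for which reaching a state $q_f\neq q_0$ is undecidable [11].

We first move the control state into the queue. A *symbol* is a tuple $(a,\pi,q,e,\eta)$. It consists of a letter, the parity of its position, a state, a pending letter or $\varepsilon$, and the parity of the next position to be processed. Initially the parities alternate starting from 0, and $(q,e,\eta)=(q_0,\varepsilon,0)$.

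If the first symbol is $(a,\pi,\dots)$ and the last is $(\cdot,\pi',q,e,\eta)$, the instruction is:

- if $e\ne\varepsilon$, push $(e,1-\pi',q,\varepsilon,\eta)$;
- otherwise, if $\pi\ne\eta$, pop the first symbol;
- otherwise, with $\delta(q,a)=(q',be')$ for a letter $b$, push $(b,1-\pi',q',e',1-\eta)$.

Each original step becomes one or two pushes followed by a pop, so the queue is never empty. The instruction depends only on the first symbol $x$ and the last symbol $y$.

We use symbols as classes, and add the class $\mathsf{halt}$ whenever we push a symbol containing $q_f$. The selector is $\mathsf{halt}$. Write $Eg$ for $\langle\uparrow\rangle\langle\downarrow\rangle g$.

**With $\mathtt{AddRightKin}$.** The children of the root have the form
$$\mathsf h\ \ x_j\cdots x_i\ \ o\,\#\ \cdots\ o\,\# .$$
Here $x_i\cdots x_j$ is the queue, and each $o$ is a discarded node. Initially there is one such $o$. Queue nodes and discarded nodes have the class $\mathsf{cell}$. The two ends of the queue are identified by
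$$\mathit{First}(x)=x\wedge\langle\rightarrow\rangle(\mathsf{cell}\wedge\langle\rightarrow\rangle\#),\qquad \mathit{Last}(y)=y\wedge\langle\leftarrow\rangle\mathsf h .$$
For each pair $(x,y)$, we include the rule corresponding to its instruction:
$$\begin{aligned}
\text{pop:}&\quad(\mathit{First}(x)\wedge E\,\mathit{Last}(y),\ \mathtt{AddRightKin}\{\#\}),\\
\text{push }z\text{:}&\quad(\mathsf h\wedge E\,\mathit{First}(x)\wedge E\,\mathit{Last}(y),\ \mathtt{AddRightKin}\{z,\mathsf{cell}\}).
\end{aligned}$$
These rules preserve the displayed form and simulate the machine step by step. The case of $\mathtt{AddLeftKin}$ is the mirror image.

**With $\mathtt{AddChild}$ and $\mathtt{RemoveNode}$.** The children of the root are $\mathsf h\,x_i\cdots x_j\,\#$, followed by a supply of nodes labelled $\{\mathsf{blank}\}$ or $\{\#\}$. The root may append such nodes at any time. The node $\mathsf h$ and the queue nodes have the class $\mathsf{cell}$. Put
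$$\mathit{First}(x)=x\wedge\langle\leftarrow\rangle\mathsf h,\qquad \mathit{Last}(y)=y\wedge\langle\leftarrow\rangle\mathsf{cell}\wedge\langle\rightarrow\rangle\# .$$
For each pair $(x,y)$ we include the appropriate one of the first two rules below. We always include the third.
$$\begin{aligned}
\text{pop:}&\quad(\mathit{First}(x)\wedge E\,\mathit{Last}(y),\ \mathtt{RemoveNode}),\\
\text{push }z\text{:}&\quad(\mathsf{blank}\wedge\langle\rightarrow\rangle\#\wedge\langle\leftarrow\rangle\langle\leftarrow\rangle\mathit{Last}(y)\wedge E\,\mathit{First}(x),\ \mathtt{AddClass}\{z,\mathsf{cell}\}),\\
\text{commit:}&\quad(\#\wedge\langle\leftarrow\rangle\mathsf{cell}\wedge\langle\rightarrow\rangle\mathsf{cell},\ \mathtt{RemoveNode}).
\end{aligned}$$

After a push, the list begins $\mathsf h\,x_i\cdots x_j\,\#\,z\,\#$. The guards $\mathit{First}$ and $\mathit{Last}$ still select the same nodes, so repeating the instruction changes nothing. Apart from extending the supply, the only effective step is to commit. This deletes the first $\#$ and completes the push.

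A malformed supply can only block the simulation, while a sufficiently long supply of the form $(\mathsf{blank}\ \#)^*$ lets it proceed. Hence $\mathsf{halt}$ is matched iff the machine reaches $q_f$. The case of $\mathtt{AddFirstChild}$ is the mirror image. ∎
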